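\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\wk}{W_{\kappa}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pib}{\overline{\Pi}}

\title{A short proof of the almost sure asymptotics of hitting times\\ in a drifted Brownian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Devulder's integral test and iterated logarithm law for the hitting times of a diffusion in a drifted Brownian potential. The total local time is a stationary diffusion in the space variable, and this lets us compare the hitting times, path by path, with a single subordinator.
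\end{abstract}


\section{Introduction}

Fix $\ka>0$. Let $W$ be a two-sided Brownian motion with $W(0)=0$, and put
$$
\wk(x):=W(x)-\ka x/2,\qquad x\in\R .
$$
Given $\wk$, let $(X(t),\ t\ge0)$ be the diffusion started at $0$ with generator
$\frac12e^{\wk(x)}\frac{\dd}{\dd x}\big(e^{-\wk(x)}\frac{\dd}{\dd x}\big)$.
We write $P_\omega$ for probabilities conditional on $\wk$ (the quenched law) and $\PP$ for unconditional ones (the annealed law). The model goes back to Schumacher (1985) and Brox (1986).

Because $\ka>0$, the diffusion tends to $+\infty$ almost surely. Its progress is measured by the hitting times
$$
H(r):=\inf\{t\ge0:\ X(t)>r\},\qquad r\ge0,
$$
whose typical size is given by the following result. We quote it as background and do not use it.

\medskip

\noindent{\bf Theorem A} {\it (Kawazu and Tanaka (1997)) Let $r\to\infty$, under $\PP$. If $0<\ka<1$, then $H(r)/r^{1/\ka}$ converges in law to a positive stable variable of index $\ka$. If $\ka=1$, then $H(r)/(r\log r)\to4$ in probability. If $\ka>1$, then $H(r)/r\to4/(\ka-1)$ almost surely.}

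\medskip

The almost sure behaviour for $0<\ka\le1$ was found by Devulder (2005). The purpose of this note is to give a simpler proof of his two theorems.

\begin{theo}\label{upper}
Let $0<\ka\le1$. For every positive nondecreasing function $a$,
$$
\sum_{n=1}^{\infty}\frac1{na(n)}\
\left\{\begin{array}{l}<+\infty\\=+\infty\end{array}\right.
\Longleftrightarrow\
\limsup_{r\to\infty}\frac{H(r)}{[ra(r)]^{1/\ka}}=
\left\{\begin{array}{l}0\\+\infty\end{array}\right.
\qquad\PP\text{--a.s.}
$$
\end{theo}

\begin{theo}\label{lower}
$\PP$--almost surely,
\begin{align*}
\liminf_{r\to\infty}\frac{H(r)}{r^{1/\ka}/(\log\log r)^{1/\ka-1}}&=c_1(\ka)&&\text{if }0<\ka<1,\\
\liminf_{r\to\infty}\frac{H(r)}{r\log r}&=4&&\text{if }\ka=1,
\end{align*}
where
\begin{equation}\label{constants}
c_1(\ka):=\ka(1-\ka)^{1/\ka-1}\,b^{1/\ka},\qquad
b:=\frac{8^\ka\ka\,\Gamma(1-\ka)}{2\,\Gamma(\ka)} .
\end{equation}
\end{theo}

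For $\ka=1$, Devulder states Theorem \ref{upper} under the hypothesis $\log r=O(a(r))$. It is not needed here (it is automatic when the series converges). He also writes $c_1(\ka)$ in another form, which we match with \eqref{constants} at the end of Section \ref{sectTheorems}.

The only earlier proof we know is that of Devulder (2005), published in expanded form in Devulder (2016). Building on Hu, Shi and Yor (1999), it represents the hitting time of a random level through Bessel and Jacobi processes. The representation changes with the level. Each approximation therefore needs an explicit bound on its probability of failure, and a special Borel--Cantelli lemma is needed to decouple different levels.

We work instead with the \emph{total} time that $X$ spends in $[0,r]$. For all $r$ at once, this is the integral over $[0,r]$ of one stationary diffusion. The strong law of large numbers then yields a subordinator $\sigma$ such that, almost surely, for every $\e\in(0,1)$ and all large $r$,
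$$
(1-\e)\,\sigma((1-\e)r)\le H(r)\le(1+\e)\,\sigma((1+\e)r).
$$
No rate of convergence and no decoupling are required. When $\ka<1$, $\sigma$ is exactly stable, which explains Devulder's observation that $H$ and stable subordinators share their L\'evy classes.

Several ingredients are known for a fixed level $r$. Hu and Shi (2004, Theorem 4.1) showed that the time spent in $[0,r]$ before $H(r)$ is distributed as four times the integral over $[0,r]$ of the diffusion \eqref{sde} below, started at $0$. Singh (2008) obtained such an identity for spectrally negative L\'evy potentials, by the Ray--Knight theorem and time reversal; the first half of our proof of Lemma \ref{lemmaY} is a stationary version of his argument. The discrete ancestor of these identities is the branching process of Kesten, Kozlov and Spitzer (1975). Faraud (2011, Section 2) derived deviation estimates from the identity of Hu and Shi, using the time change and the stable subordinator that appear in our Section \ref{sectLemma}; see also Hu, Shi and Yor (1999). What we add is the use of the total local time together with reversibility. This replaces identities in law at a fixed level by a pathwise comparison, which we have not found in the literature.

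\medskip

Section \ref{sectTechnical} contains two lemmas on the total occupation time and the statement of the comparison (Lemma \ref{lemmaMain}). Theorems \ref{upper} and \ref{lower} are deduced from it in Section \ref{sectTheorems}, and Lemma \ref{lemmaMain} is proved in Section \ref{sectLemma}.

From now on $0<\ka\le1$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f=O(g)$ and $g=O(f)$. The local time $L_B(t,x)$ of a Brownian motion $B$ is its occupation density. For standard stochastic calculus we refer to Revuz and Yor (1999).


\section{Technical lemmas}\label{sectTechnical}

Under $P_\omega$, a scale function of $X$ is $A(x):=\int_0^xe^{\wk(y)}\dd y$. It maps $\R$ onto $(-\infty,A_\infty)$, with $A_\infty<\infty$. Put
$$
D(x):=A_\infty-A(x)=\int_x^\infty e^{\wk(y)}\dd y,\qquad
\Sigma(r):=\int_0^\infty\mathbf 1_{\{0\le X(t)\le r\}}\,\dd t .
$$
Let $\Sigma_-$ be the total time spent by $X$ in $(-\infty,0)$. It is finite because $X(t)\to+\infty$.

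\begin{lemma}\label{lemmaBack}
Let $0<\e<1$. Almost surely, for all large $r$,
$$
\Sigma((1-\e)r)\le H(r)\le\Sigma(r)+\Sigma_- .
$$
\end{lemma}

\noindent{\bf Proof.} The upper bound holds because $X\le r$ up to time $H(r)$. Since $\wk(x)/x\to-\ka/2$, we have $\log D(x)\sim-\ka x/2$ almost surely as $x\to\infty$. The quenched probability that $X$ visits $(1-\e/2)n$ after time $H(n)$ is therefore
$$
D(n)/D((1-\e/2)n)=e^{-\e\ka n/4+o(n)} .
$$
By the Borel--Cantelli lemma under $P_\omega$, such a visit occurs for only finitely many integers $n$. Taking $n=\lfloor r\rfloor$, we see that for large $r$ the diffusion does not return to $[0,(1-\e)r]$ after $H(r)$. This is the lower bound.\hfill$\Box$

\medskip

Recall the usual construction of $X$ (Brox (1986)). Let $B$ be a Brownian motion started at $0$ and independent of $W$, and let $\zeta$ be its hitting time of $A_\infty$. Then $X=A^{-1}\circ B\circ T^{-1}$, where $T(t):=\int_0^te^{-2\wk(A^{-1}(B(s)))}\dd s$ for $t<\zeta$. By the occupation times formula,
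\begin{equation}\label{defY}
\Sigma(r)=4\int_0^rY(x)\,\dd x\quad\text{for all }r\ge0,\qquad\text{where}\quad
Y(x):=\tfrac14e^{-\wk(x)}L_B(\zeta,A(x)).
\end{equation}

\begin{lemma}\label{lemmaY}
Under $\PP$, the process $(Y(x),\ x\ge0)$ has the law of the stationary solution, with values in $(0,\infty)$, of
\begin{equation}\label{sde}
\dd U(t)=\sqrt{U(t)(1+U(t))}\;\dd\widehat B(t)+\tfrac12\big[1+(1-\ka)U(t)\big]\dd t,
\end{equation}
where $\widehat B$ is a Brownian motion.
\end{lemma}

\noindent{\bf Proof.} We first read $Y$ from right to left. The process $V(t):=-\wk(-t)$ is a two-sided Brownian motion with drift $-\ka/2$. Let $Z$ be a two-sided planar Brownian motion independent of $W$, and set
$$
\xi(t):=\frac12\int_{-\infty}^te^{[V(t)-V(s)]/2}\,\dd Z(s),\qquad U(t):=|\xi(t)|^2,\qquad t\in\R .
$$
Given $W$, this is a convergent Wiener integral, since $\int_{-\infty}^te^{-V(s)}\dd s=D(-t)$. The process $U$ is stationary, because $(V,Z)$ has stationary increments.

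Given $W$, the process $x\mapsto2e^{\wk(x)/2}\xi(-x)=\int_{-\infty}^{-x}e^{-V(s)/2}\dd Z(s)$ is a planar Brownian motion from the origin, evaluated at the times $D(x)$. In particular $U$ never vanishes. On the other hand, the first Ray--Knight theorem (Revuz and Yor (1999), Chapter XI) says that, given $W$, the process $(L_B(\zeta,A_\infty-y),\ 0\le y\le A_\infty)$ is distributed as the squared norm of a planar Brownian motion from the origin. Taking $y=D(x)$, we get
\begin{equation}\label{reversed}
(Y(x),\ x\ge0)\overset{\mathcal L}{=}(U(-x),\ x\ge0).
\end{equation}

For $t\ge0$ we have $\xi(t)=e^{V(t)/2}\big[\xi(0)+\frac12\int_0^te^{-V(s)/2}\dd Z(s)\big]$, and $\xi(0)$ is independent of $(V(s),Z(s))_{s\ge0}$. It\^o's formula gives
$$
\dd U=U\,(\dd V+\tfrac12\dd t)+\xi\cdot\dd Z+\tfrac12\dd t .
$$
The drift is $\frac12[1+(1-\ka)U]\dd t$ and the bracket is $(U^2+U)\dd t$, so $U$ solves \eqref{sde}.

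It remains to reverse the direction. The coefficients of \eqref{sde} are smooth and nondegenerate on $(0,\infty)$, so the equation defines a regular diffusion there. Its scale function
\begin{equation}\label{scale}
S(y):=\int_1^y\frac{(1+z)^\ka}{\ka z}\,\dd z
\end{equation}
maps $(0,\infty)$ onto $\R$, and its speed measure is a multiple of the probability $\ka(1+y)^{-1-\ka}\dd y$. A recurrent one-dimensional diffusion with finite speed measure has the normalized speed measure as its only invariant law, and its transition density with respect to this measure is symmetric (Borodin and Salminen (2002), Chapter II). Hence $U$ is reversible: for each $r>0$, the processes $(U(x))_{0\le x\le r}$ and $(U(r-x))_{0\le x\le r}$ have the same law. By stationarity, the latter has the law of $(U(-x))_{0\le x\le r}$. The lemma now follows from \eqref{reversed}.\hfill$\Box$

\medskip

For a subordinator $\sigma$ with drift $d$ and L\'evy measure $\Pi$, we write $\Pib(x):=\Pi((x,\infty))$ and $\EE e^{-\la\sigma(t)}=e^{-t\Phi(\la)}$. Thus
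\begin{equation}\label{LK}
\Phi(\la)=d\la+\int_{(0,\infty)}(1-e^{-\la x})\,\Pi(\dd x)
=\la\Big(d+\int_0^\infty e^{-\la x}\,\Pib(x)\,\dd x\Big).
\end{equation}
Here is the comparison announced in the introduction.

\begin{lemma}\label{lemmaMain}
Under $\PP$ there is a subordinator $\sigma$, on the same probability space as $X$, with the following properties.

\noindent{\bf(i)} For each $\e\in(0,1)$, almost surely, for all large $r$,
$$
(1-\e)\,\sigma((1-\e)r)\le H(r)\le(1+\e)\,\sigma((1+\e)r).
$$

\noindent{\bf(ii)} If $\ka<1$, then $\Phi(\la)=b\la^\ka$, with $b$ as in \eqref{constants}. If $\ka=1$, then $\Phi(\la)\sim4\la\log(1/\la)$ as $\la\to0$. In both cases, $\Pib(x)\asymp x^{-\ka}$ as $x\to\infty$.
\end{lemma}

\noindent{\bf Proof.} See Section \ref{sectLemma}.\hfill$\Box$


\section{Proof of Theorems \ref{upper} and \ref{lower}}\label{sectTheorems}

Lemma \ref{lemmaMain} reduces both theorems to classical facts about the growth of subordinators (see Fristedt (1964, 1967) and Bertoin (1996), Chapter III). For completeness we include the standard arguments.

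\medskip

\noindent{\bf Proof of Theorem \ref{upper}.} Put $h(r):=[ra(r)]^{1/\ka}$. Since $a$ is monotone, $\sum_n1/(na(n))$, $\int^\infty h(t)^{-\ka}\dd t$ and $\sum_n1/a(2^n)$ converge or diverge together. By Lemma \ref{lemmaMain}, almost surely,
\begin{equation}\label{crude}
\tfrac12\sigma(r/2)\le H(r)\le2\sigma(2r)\qquad\text{for all large }r.
\end{equation}

Suppose that the series diverges, and fix $K>0$. Then $\int^\infty\Pib(Kh(2t))\,\dd t=\infty$. The jumps of $\sigma$ form a Poisson point process with intensity $\dd t\,\Pi(\dd x)$, so there are almost surely arbitrarily large times $t$ at which $\sigma$ jumps by more than $Kh(2t)$. By \eqref{crude}, $\limsup H(r)/h(r)\ge K/2$, and $K$ is arbitrary.

Suppose that the series converges. The sequence $1/a(2^n)$ is nonincreasing and summable, so $a(2^n)/n\to\infty$. Let $t_n:=2^{n+2}$ and $x_n:=h(2^n)$, so that $t_nx_n^{-\ka}=4/a(2^n)$. Then $t_n\Phi(1/x_n)\to0$: it equals $4b/a(2^n)$ if $\ka<1$, and it is equivalent to $16\log(2^na(2^n))/a(2^n)$ if $\ka=1$.

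Let $\sigma_n$ be $\sigma(t_n)$ with the jumps larger than $x_n$ removed. Using $\Pib(x)=O(x^{-\ka})$ in the first two lines below, and \eqref{LK} with $y\le2(1-e^{-y})$ for $0\le y\le1$ in the third, we get
\begin{align*}
\PP(\sigma_n\ne\sigma(t_n))&\le t_n\Pib(x_n)=O(1/a(2^n)),\\
\operatorname{Var}\sigma_n&=t_n\int_{(0,x_n]}y^2\,\Pi(\dd y)\le2t_n\int_0^{x_n}y\,\Pib(y)\,\dd y=O(x_n^2/a(2^n)),\\
\EE\sigma_n&=t_n\Big(d+\int_{(0,x_n]}y\,\Pi(\dd y)\Big)\le2x_nt_n\Phi(1/x_n)=o(x_n).
\end{align*}
By Chebyshev's inequality, $\PP(\sigma(t_n)>\e x_n)=O(1/a(2^n))$ for each $\e>0$. Hence $\sigma(t_n)/x_n\to0$ almost surely. For large $n$ and $2^n\le r\le2^{n+1}$, \eqref{crude} gives $H(r)/h(r)\le2\sigma(t_n)/x_n$, so $H(r)/h(r)\to0$.

The two cases are exhaustive and their conclusions exclude each other, so the converse implications hold too.\hfill$\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{lower}.} Let $N(t):=t^{1/\ka}/(\log\log t)^{1/\ka-1}$ if $\ka<1$, and $N(t):=t\log t$ if $\ka=1$. Since $N(ct)/N(t)\to c^{1/\ka}$ for each $c>0$, letting $\e\to0$ in Lemma \ref{lemmaMain}(i) gives
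$$
\liminf_{r\to\infty}H(r)/N(r)=\liminf_{t\to\infty}\sigma(t)/N(t)=:\Lambda\qquad\text{a.s.}
$$

Let $\ka=1$. For each $\la>0$ we have $t\Phi(\la/N(t))\to4\la$. So $\sigma(t)/N(t)\to4$ in probability, and $\Lambda\le4$ almost surely. For $0<c<4$, Markov's inequality gives
$$
\PP(\sigma(t)\le cN(t))\le t^c\,\EE e^{-\sigma(t)/t}=t^{c-4+o(1)} .
$$
This is summable along $t=(1+\e)^n$. The Borel--Cantelli lemma and the monotonicity of $\sigma$ yield $\Lambda\ge c/(1+\e)$. Thus $\Lambda=4$.

Let $\ka<1$. We use the lower tail of the stable law with Laplace transform $e^{-b\la^\ka}$ (de Bruijn's theorem; see Bingham, Goldie and Teugels (1987), Theorem 4.12.9): as $x\downarrow0$,
\begin{equation}\label{small}
-\log\PP(\sigma(1)\le x)\sim(1-\ka)\,b^{1/(1-\ka)}(\ka/x)^{\ka/(1-\ka)}=(c_1(\ka)/x)^{\ka/(1-\ka)} .
\end{equation}
By scaling, for each $c>0$,
$$
\PP(\sigma(t)\le cN(t))=(\log t)^{-p+o(1)},\qquad p:=(c_1(\ka)/c)^{\ka/(1-\ka)} .
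$$
If $c<c_1(\ka)$, then $p>1$, and summing along $t=(1+\e)^n$ gives $\Lambda\ge c(1+\e)^{-1/\ka}$ as before.

If $c>c_1(\ka)$, choose $q>1$ with $pq<1$, and let $s_n:=\exp(n^q)$. The independent events $\{\sigma(s_n)-\sigma(s_{n-1})\le cN(s_n)\}$ have probability at least $n^{-pq+o(1)}$, so infinitely many of them occur. Moreover, $\PP(\sigma(t)>x)\le2(1-\EE e^{-\sigma(t)/x})\le2btx^{-\ka}$, so that
$$
\PP(\sigma(s_{n-1})>\e N(s_n))=O\big((s_{n-1}/s_n)\log n\big).
$$
This is summable, since $s_{n-1}/s_n\le\exp(-(n-1)^{q-1})$. Hence $\Lambda\le c+\e$, and we conclude that $\Lambda=c_1(\ka)$.\hfill$\Box$

\medskip

In Devulder (2005) the constant appears as $8\psi(\ka)c_{15}^{1/\ka-1}$. There $\psi(\ka)^\ka=\pi\ka/[4\Gamma^2(\ka)\sin(\pi\ka/2)]$, and $c_{15}$ is defined by $-\log\PP(S_\ka^{ca}<x)\sim c_{15}x^{-\ka/(1-\ka)}$, where $S_\ka^{ca}$ is the positive stable variable with Laplace exponent $\la^\ka/\cos(\pi\ka/2)$. Euler's reflection formula gives $b=(8\psi(\ka))^\ka/\cos(\pi\ka/2)$. So $\sigma(1)$ has the law of $8\psi(\ka)S_\ka^{ca}$, and \eqref{small} shows that the two constants are equal.


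\section{Proof of Lemma \ref{lemmaMain}}\label{sectLemma}

\noindent{\bf Proof of (i).} We put $Y$ in natural scale. With $S$ as in \eqref{scale}, define positive continuous functions $m$ and $f$ on $\R$ by
$$
m(S(y)):=\frac1{S'(y)^2\,y(1+y)}=\frac{\ka^2y}{(1+y)^{2\ka+1}},\qquad
f(S(y)):=4y\,m(S(y)),\qquad y>0 .
$$
Substituting $x=S(y)$, and noting that $\ka^2S(y)\sim y^\ka$ as $y\to\infty$, we find
\begin{equation}\label{mf}
\int_\R m=1,\qquad\int_{-\infty}^Kf<\infty\ \text{ for all }K\in\R,\qquad
f(x)\sim4\ka^2(\ka^2x)^{1/\ka-2}\ \text{ as }x\to\infty .
\end{equation}

By Lemma \ref{lemmaY}, $S(Y)$ is a continuous local martingale in the filtration of $Y$. Its bracket is $C(r):=\int_0^r\dd x/m(S(Y(x)))$, which increases strictly to infinity because $m\le1$. By the Dubins--Schwarz theorem, $S(Y(r))=\beta(C(r))$ for a Brownian motion $\beta$ started at $S(Y(0))$. A change of variables and \eqref{defY} give, for all $r\ge0$,
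\begin{equation}\label{clock}
r=\int_0^{C(r)}m(\beta(s))\,\dd s,\qquad\Sigma(r)=\int_0^{C(r)}f(\beta(s))\,\dd s .
\end{equation}

Let $\tau(t):=\inf\{s:L_\beta(s,0)>t\}$, so that $\tau(0)$ is the first zero of $\beta$. For a locally integrable function $\phi\ge0$, set
$$
I_\phi(t):=\int_{\tau(0)}^{\tau(t)}\phi(\beta(s))\,\dd s .
$$
By the strong Markov property, $I_\phi$ is a subordinator. The local time of $\beta$ at any given level increases by $t$ on average between $\tau(0)$ and $\tau(t)$, so $\EE I_\phi(t)=t\int_\R\phi$. By the strong law of large numbers,
\begin{equation}\label{lln}
I_\phi(t)/t\longrightarrow\int_\R\phi\in[0,\infty]\qquad\text{a.s., as }t\to\infty .
\end{equation}

Let $\theta:=0$ if $\ka<1$ and $\theta:=1$ if $\ka=1$. We define
$$
\sigma:=I_g,\qquad g(x):=4\ka^2(\theta+\ka^2x)^{1/\ka-2}\ \text{ for }x>0,\qquad g(x):=0\ \text{ for }x\le0 .
$$
The choice of $\theta$ makes $g$ locally integrable. Since $\int_\R g=\infty$, we have $\sigma(t)/t\to\infty$. By \eqref{mf}, for each $\eta>0$ there is an integrable $\phi\ge0$ with $|f-g|\le\eta g+\phi$. Then \eqref{lln} gives $|I_f(t)-\sigma(t)|\le\eta\sigma(t)+O(t)$. Hence $I_f(t)\sim\sigma(t)$ almost surely.

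Put $\rho(t):=C^{-1}(\tau(t))$. By \eqref{clock} and \eqref{lln}, almost surely, as $t\to\infty$,
$$
\rho(t)=\rho(0)+I_m(t)\sim t,\qquad
\Sigma(\rho(t))=\Sigma(\rho(0))+I_f(t)\sim\sigma(t).
$$
The first relation and Lemma \ref{lemmaBack}, applied with $\e/2$, show that for all large $r$,
$$
\Sigma\big(\rho((1-\e)r)\big)\le H(r)\le\Sigma\big(\rho((1+\e)r)\big)+\Sigma_- .
$$
The second relation turns this into (i).\hfill$\Box$

\medskip

\noindent{\bf Proof of (ii).} This is a classical Feynman--Kac computation (see Jeanblanc, Pitman and Yor (1997) for the method, and Biane and Yor (1987) for the case $\ka<1$). For $\nu\in\R$ and $z>0$, let
$$
F_\nu(z):=\int_0^\infty v^{\nu-1}e^{-v-z/v}\,\dd v .
$$
For $\nu>0$ this extends continuously to $z=0$, with $F_\nu(0)=\Gamma(\nu)$. Differentiation and the substitution $v\mapsto z/v$ give, respectively,
\begin{equation}\label{rules}
F_\nu'=-F_{\nu-1},\qquad F_\nu(z)=z^\nu F_{-\nu}(z).
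\end{equation}

Fix $\la>0$. For $x\ge0$ put $z=z(x):=8\la(\theta+\ka^2x)^{1/\ka}$ and $u(x):=F_\ka(z)$. For $x<0$ put $u(x):=u(0)$. Then $0<u\le\Gamma(\ka)$. On $(0,\infty)$ we have $z'=\ka(8\la)^\ka z^{1-\ka}$, so by \eqref{rules},
$$
u'=-\ka(8\la)^\ka F_{1-\ka}(z),\qquad
u''=\ka^2(8\la)^{2\ka}z^{1-2\ka}F_\ka(z)=2\la gu .
$$
Thus, as a measure on $\R$, $u''=2\la gu\,\dd x+u'(0+)\,\delta_0$, where $u'(0+)$ is finite. To compute the law of $\sigma$ we may assume $\beta(0)=0$. By the It\^o--Tanaka formula,
$$
u(\beta(s))\exp\Big(-\frac{u'(0+)}{2u(0)}L_\beta(s,0)-\la\int_0^sg(\beta(v))\,\dd v\Big),\qquad s\ge0,
$$
is a local martingale. It is bounded up to time $\tau(t)$, and optional stopping at that time gives
\begin{equation}\label{Phi}
\Phi(\la)=-\frac{u'(0+)}{2u(0)}=\frac\ka2\,(8\la)^\ka\,\frac{F_{1-\ka}(8\la\theta)}{F_\ka(8\la\theta)} .
\end{equation}

If $\ka<1$, then $\theta=0$ and \eqref{Phi} reads $\Phi(\la)=b\la^\ka$. By \eqref{LK}, $\Pib(x)=bx^{-\ka}/\Gamma(1-\ka)$.

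If $\ka=1$, then $\Phi(\la)=4\la\,(F_0/F_1)(8\la)$. As $z\to0$, we have $F_1(z)\to1$ and $-F_0'(z)=F_1(z)/z\sim1/z$. Hence $F_0(z)\sim\log(1/z)$, and $\Phi(\la)\sim4\la\log(1/\la)$. Next, \eqref{rules} gives $-(F_0/F_1)'(z)=1/z-(F_0/F_1)^2(z)\sim1/z$. So by \eqref{LK},
$$
\int_0^\infty e^{-\la x}\,x\,\Pib(x)\,\dd x=-\frac{\dd}{\dd\la}\,\frac{\Phi(\la)}{\la}\sim\frac4\la,\qquad\la\to0 .
$$
Karamata's Tauberian theorem (Bingham, Goldie and Teugels (1987), Theorem 1.7.1) says that if a nonnegative function has Laplace transform $\sim c/\la$ at $0$, then its integral over $[0,x]$ is $\sim cx$ at infinity. Therefore $\int_x^{2x}y\,\Pib(y)\,\dd y\sim4x$. Since $\Pib$ is nonincreasing, this integral lies between $\frac32x^2\,\Pib(2x)$ and $\frac32x^2\,\Pib(x)$. It follows that $\Pib(x)\asymp1/x$.\hfill$\Box$


\bigskip
\noindent{\bf References}

\medskip\noindent
Bertoin, J. (1996), {\it L\'evy Processes}. Cambridge University Press, Cambridge.

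\medskip\noindent
Biane, Ph. and Yor, M. (1987), Valeurs principales associ\'ees aux temps locaux browniens. {\it Bull. Sci. Math.} {\bf 111}, 23--101.

\medskip\noindent
Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987), {\it Regular Variation}. Cambridge University Press, Cambridge.

\medskip\noindent
Borodin, A. N. and Salminen, P. (2002), {\it Handbook of Brownian Motion---Facts and Formulae}, 2nd edition. Birkh\"auser, Basel.

\medskip\noindent
Brox, Th. (1986), A one-dimensional diffusion process in a Wiener medium. {\it Ann. Probab.} {\bf 14}, 1206--1218.

\medskip\noindent
Devulder, A. (2005), Almost sure asymptotics for a diffusion process in a drifted Brownian potential. Preprint, arXiv:math/0511053.

\medskip\noindent
Devulder, A. (2016), The maximum of the local time of a diffusion process in a drifted Brownian potential. {\it S\'eminaire de Probabilit\'es XLVIII}, Lecture Notes in Math. {\bf 2168}. Springer. arXiv:math/0604078.

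\medskip\noindent
Faraud, G. (2011), Estimates on the speedup and slowdown for a diffusion in a drifted Brownian potential. {\it J. Theoret. Probab.} {\bf 24}, 194--239. arXiv:0907.1864.

\medskip\noindent
Fristedt, B. E. (1964), The behavior of increasing stable processes for both small and large times. {\it J. Math. Mech.} {\bf 13}, 849--856.

\medskip\noindent
Fristedt, B. E. (1967), Sample function behavior of increasing processes with stationary, independent increments. {\it Pacific J. Math.} {\bf 21}, 21--33.

\medskip\noindent
Hu, Y. and Shi, Z. (2004), Moderate deviations for diffusions with Brownian potentials. {\it Ann. Probab.} {\bf 32}, 3191--3220. arXiv:math/0503591.

\medskip\noindent
Hu, Y., Shi, Z. and Yor, M. (1999), Rates of convergence of diffusions with drifted Brownian potentials. {\it Trans. Amer. Math. Soc.} {\bf 351}, 3915--3934.

\medskip\noindent
Jeanblanc, M., Pitman, J. and Yor, M. (1997), The Feynman--Kac formula and decomposition of Brownian paths. {\it Comput. Appl. Math.} {\bf 16}, 27--52.

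\medskip\noindent
Kawazu, K. and Tanaka, H. (1997), A diffusion process in a Brownian environment with drift. {\it J. Math. Soc. Japan} {\bf 49}, 189--211.

\medskip\noindent
Kesten, H., Kozlov, M. V. and Spitzer, F. (1975), A limit law for random walk in a random environment. {\it Compositio Math.} {\bf 30}, 145--168.

\medskip\noindent
Revuz, D. and Yor, M. (1999), {\it Continuous Martingales and Brownian Motion}, 3rd edition. Springer, Berlin.

\medskip\noindent
Schumacher, S. (1985), Diffusions with random coefficients. {\it Contemp. Math.} {\bf 41}, 351--356.

\medskip\noindent
Singh, A. (2008), Rates of convergence of a transient diffusion in a spectrally negative L\'evy potential. {\it Ann. Probab.} {\bf 36}, 279--318. arXiv:math/0606411.

\end{document}
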